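\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\stX}{\mathscr{X}}
\newcommand{\stW}{\mathscr{W}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Coarse moduli spaces beyond finite inertia}
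\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Keel--Mori theorem from finite to proper inertia. In particular, every separated algebraic stack has a coarse moduli space. We then determine exactly which quasi-separated stacks, locally of finite type over a locally noetherian base, have a coarse moduli space. No assumption is made on the stabilizers. Unless there are nilpotents in characteristic zero, the only obstruction is a valuative condition on the inertia stack.
\end{abstract}

\maketitle

\section*{Introduction}

Keel and Mori~\cite{KM} proved that an algebraic stack with finite inertia has a coarse moduli space. Their noetherian and finiteness hypotheses were weakened by Conrad~\cite{Con} and removed by Rydh~\cite[Thm.~6.12]{Ryd13}. Finite inertia is not a necessary condition, however. Gerbes have coarse moduli spaces, and a separated stack may have abelian varieties as stabilizers. In this paper we find the conditions that are necessary, and show that they are sufficient.

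Our first result settles the separated case (Theorem~\ref{T:proper}).

\begin{theorem*}
An algebraic stack $\stX$ has a coarse moduli space $\pi\colon\stX\to X$ with $\pi$ separated if and only if its inertia is proper. In particular, every separated algebraic stack has a separated coarse moduli space.
\end{theorem*}

There are no finiteness hypotheses on $\stX$. The introduction of~\cite{Ryd13} states this equivalence with ``finite'' in place of ``proper''. The ``only if'' part of that statement needs finite stabilizers, as the classifying stack of an elliptic curve shows. Our theorem does not follow from the finite case by rigidification: in positive characteristic, a proper inertia stack need not contain a flat subgroup with finite quotient (Example~\ref{E:no-rigidification}).

Now drop separatedness. Call a valuation ring a \emph{test ring} if its fraction field is algebraically closed. We say that $\stX$ has \emph{excisive inertia} if, for every test ring $V$, every prime $\p\subset V$ with residue field $\kappa$, and every object of $\stX(V)$ with automorphism group $G$, we have
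\[
G(\kappa)=G(V/\p)\cdot G(V_\p).
\]
The two factors stand for their images in $G(\kappa)$. For proper inertia the first factor is everything, and for flat inertia the second is. Our second result is a complete criterion in the setting of Keel and Mori (Theorem~\ref{T:criterion}).

\begin{theorem*}
Let $\stX$ be a quasi-separated algebraic stack, locally of finite type over a locally noetherian algebraic space $S$. Then $\stX$ has a coarse moduli space if and only if
\begin{enumerate}
\item the inertia of $\stX$ is excisive; and
\item for every point $x$ of characteristic zero, every element of the residue field $k(x)$ lifts to a function on a separated, fixed-point reflecting, \'etale neighborhood of $x$.
\end{enumerate}
The coarse moduli space is then locally of finite type over $S$. If $\stX_\Q=\stX\times\Spec\Q$ is reduced or empty, then \textup{(i)} implies \textup{(ii)}.
\end{theorem*}

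Condition~(ii) cannot be omitted, even for Deligne--Mumford stacks (Example~\ref{E:nilpotents}). Theorem~\ref{T:general} is a version without noetherian hypotheses.

The closest earlier work is that of Iwanari~\cite{Iwa}. Over an excellent base, he constructs coarse moduli spaces when the inertia has a flat normal closed subgroup with finite quotient. Over a perfect field, he also treats nilpotent thickenings of such stacks with linearly reductive stabilizers. Alper, Halpern-Leistner and Heinloth~\cite{AHH} give valuative criteria for the existence of good moduli spaces. Their results allow distinct points to be identified, which ours do not, but they require affine stabilizers that are reductive at closed points.

Several ideas in the proofs are borrowed. We use fixed-point reflecting covers, which go back to Deligne, in the form given in~\cite{Ryd13}. Slicing presentations and parameterizing parts of their fibers comes from~\cite{KM}, and the use of norms from Grothendieck, see~\cite{Gab}. Excision for test rings appears in the work of Bhatt and Mathew on the arc-topology~\cite{BM}. The reduction to characteristic zero follows Koll\'ar~\cite{Kol} and Witaszek~\cite{Wit}, who treat finite equivalence relations. The new ingredients are a cover that parameterizes subspaces which are proper only modulo the inertia, and a norm for the resulting presentations, which are neither finite nor proper.

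\subsection*{Assumptions and terminology}
Algebraic spaces and stacks are as in~\cite{SP}. Products without a subscript are taken over $\Z$. Geometric points have algebraically closed fields. A \emph{presentation} is flat, surjective and locally of finite presentation. A morphism is \emph{fixed-point reflecting} if it induces isomorphisms on all stabilizers. We say \emph{fpr-\'etale} for ``representable, separated, \'etale and fixed-point reflecting''.

Following~\cite[Def.~6.8]{Ryd13}, a \emph{coarse moduli space} is a morphism $\pi\colon\stX\to X$ to an algebraic space that is a universal homeomorphism, has universally submersive diagonal, and satisfies $\sO_X=\pi_*\sO_\stX$. All our statements refer to this notion. We use the following facts, which hold for arbitrary stabilizers.
\begin{itemize}
\item[(R1)] A coarse moduli space is initial among morphisms to algebraic spaces and commutes with flat base change. Every fpr-\'etale morphism to $\stX$ is the pull-back of a separated \'etale morphism to $X$ \cite[Props.~2.10, 6.7, A.1]{Ryd13}.
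\item[(R2)] If $\stW\to\stX$ is fpr-\'etale and surjective and $\stW$ has a coarse moduli space $W$, then $\stX$ has a coarse moduli space $X$, the morphism $W\to X$ is \'etale, and $\stW=\stX\times_XW$ \cite[Thm.~6.10]{Ryd13}.
\end{itemize}

\subsection*{Structure of the article}
In \S\ref{S:excisive} we show that excisive inertia is necessary. In \S\ref{S:minimal} we construct presentations whose relative dimension equals the dimension of the stabilizers. In \S\ref{S:blocks} we pass to an fpr-\'etale cover on which the presentation is proper modulo the inertia. In \S\ref{S:affine} we construct norms and the local quotients. The main theorems and the examples are in \S\ref{S:cms}. The appendices contain lemmas on valuation rings and on integral extensions.

\section{Excisive inertia}\label{S:excisive}

For a morphism $S\to\stX$, we write $G_S=I_\stX\times_\stX S$, and we drop the subscript when taking points. The fraction field and the residue field of a test ring $V$ are denoted by $K$ and $k$. Test rings are strictly henselian. Their localizations and their quotients by primes are again test rings. Taking inverses shows that the order of the factors in the definition of excisive inertia does not matter.

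\begin{remark}\label{R:basic}
Proper inertia is excisive by the valuative criterion, and flat inertia is excisive by Lemma~\ref{L:test}(i). The stack without a coarse moduli space in \cite[Ex.~6.15]{Ryd13} is not excisive. Take $V$ of rank two, with its three points mapping to the generic point of the plane, the generic point of the $x$-axis and the origin. Then $G(\kappa)=\Z/2\Z$, but both factors are trivial.
\end{remark}

\begin{definition}
A coarse moduli space $\stX\to X$ is \emph{valuative} if, for every test ring $V$, any two objects of $\stX(V)$ with the same image in $X(V)$ are isomorphic.
\end{definition}

\begin{proposition}\label{P:necessity}
Let $\pi\colon\stX\to X$ be a coarse moduli space.
\begin{enumerate}
\item If $\stX$ is locally of finite type over a locally noetherian algebraic space $S$, then $\pi$ is valuative.
\item If $\pi$ is valuative, then $\stX$ has excisive inertia.
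\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $U\to\stX$ be a smooth presentation. By (R1), $X$ lies over $S$. The space $U\times_XU$ is locally of finite type over $U\times_SU$, hence locally noetherian. The morphism $j\colon U\times_\stX U\to U\times_XU$ is universally submersive and locally of finite type. As its target is locally noetherian, it is universally subtrusive \cite[Rmk.~2.5 and App.~A]{Ryd13}. Thus, after any base change, every specialization in the target lifts to a specialization in the source.

Two objects $\xi,\xi'\in\stX(V)$ with the same image lift to a $V$-point of $U\times_XU$. The pull-back of $j$ to $V$ is $\mathrm{Isom}(\xi,\xi')$. The schematic closure of its generic fiber is flat over $V$ and meets the closed fiber. It therefore has a section by Lemma~\ref{L:test}(i).

(ii) Let $\xi\in\stX(V)$ and $g\in G(\kappa)$. Choose a smooth morphism $\rho\colon U\to\stX$ with $U$ affine and $u\in U(V)$ with $\rho(u)=\xi$. By smoothness, there are a point $u_1\in U(V_\p)$ that agrees with $u$ over $\kappa$ and an isomorphism $\alpha\colon\xi|_{V_\p}\to\rho(u_1)$ that restricts to $g$. Glue $u_1$ and $u|_{V/\p}$ to a point $u'\in U(V)$ and put $\xi'=\rho(u')$.

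The images of $\xi$ and $\xi'$ in $X$ agree over $V_\p$ and over $V/\p$, hence over $V$ by Lemma~\ref{L:test}(ii). So there is an isomorphism $\gamma\colon\xi\to\xi'$. Since $\xi$ and $\xi'$ are equal over $V/\p$, we have $\gamma|_{V/\p}\in G(V/\p)$. Also $\gamma^{-1}\alpha\in G(V_\p)$, and the product of these two elements over $\kappa$ is $g$.
\end{proof}

\section{Minimal presentations}\label{S:minimal}

In \S\S\ref{S:minimal}--\ref{S:affine}, all inertia stacks are quasi-compact and quasi-separated. Let $U$ be a separated scheme and let $\rho\colon U\to\stX$ be flat and locally of finite presentation. For $S\to\stX$, put $U_S=U\times_\stX S$. The group $G_S$ acts on $U_S$, and the action gives an isomorphism
\begin{equation}\label{E:torsor}
G_S\times_SU_S\;\cong\;U_S\times_{U\times S}U_S.
\end{equation}
Hence $U_S\to S$ is quasi-separated, and it is separated if the inertia is. Over a field $k$, the quotient $U_k/G_k$ is locally of finite type and has a monomorphism to $U\times\Spec k$. In particular, it is a separated scheme.

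\begin{lemma}\label{L:HQ}
Let $V$ be a test ring over $\stX$ and let $H\subseteq G_V$ be the schematic closure of $G_K$.
\begin{enumerate}
\item $H$ is a subgroup, flat and of finite presentation over $V$, and it commutes with extension of test rings. We have $\dim H_k=\dim G_K$, and the image of $G(V)\to G(k)$ is $H(k)$.
\item $Q=U_V/H$ is a separated algebraic space, flat and locally of finite presentation over $V$. We have $Q_K=U_K/G_K$, and $U_V\to U$ factors through $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure $H$ is torsion-free, hence flat, and of finite presentation by Lemma~\ref{L:test}(i). Schematic closure commutes with flat base change. In particular, $H\times_VH$ is the closure of its generic fiber, so $H$ is a subgroup. Its fibers are Cohen--Macaulay, so its relative dimension is constant along the unit section. Finally, $G(V)=H(V)$ surjects onto $H(k)$ by Lemma~\ref{L:test}(i).

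The action of $H$ is free, so $Q$ is an algebraic space \cite[Thm.~2.16]{Ryd13}. By~\eqref{E:torsor}, the equivalence relation $H\times_VU_V$ is closed in $U_V\times_VU_V$, so $Q$ is separated. The rest is clear.
\end{proof}

We keep the notation $H$ and $Q$ throughout.

\begin{definition}
A presentation $\rho\colon U\to\stX$ is \emph{minimal} if there is an integer $d$ such that all fibers of $\rho$ have pure dimension $d$ and all stabilizers have dimension $d$.
\end{definition}

For a minimal presentation and $k$ algebraically closed, $U_k/G_k$ is a disjoint union of finite local $k$-schemes. Hence $U_k$ is Cohen--Macaulay and its $G_k$-orbits are open and quasi-compact. Its connected components are irreducible, and each maps to a single point of $U\times\Spec k$. Moreover, for every test ring, both fibers of $Q$ have dimension zero.

\begin{lemma}\label{L:slicing}
Let $U\to\stX$ be smooth with $U$ affine, and let $u\in U$ be a closed point. There is an affine subscheme $U'\subseteq U$ containing $u$ such that $U'\to\stX$ is flat and locally of finite presentation, with fibers of pure dimension $d=\dim G_u$.
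\end{lemma}
\begin{proof}
We cut down $U$ by one equation at a time. So assume that $U\to\stX$ is flat and locally of finite presentation, with Cohen--Macaulay fibers. After shrinking $U$, these have pure dimension $n\geq d$. Let $k$ be an algebraic closure of $k(u)$ and let $e\in U_k$ be the tautological point.

We claim that the fiber of $U_k/G_k\to U$ over $u$ has dimension zero. Let $F$ be an affine integral subscheme of this fiber and let $b$ be the pull-back to $F$ of a function on $U$. Then $b$ lies in a subfield of $\Gamma(F,\sO)$, namely the image of $k(u)$ under the projection to $U$. If $b$ were not constant, it would take all but finitely many values in $k$. One of them would be a root of a non-zero polynomial $P$ over the prime field. Then $P(b)$ would be a non-zero non-unit lying in a subfield, which is absurd. So the monomorphism $F\to U\times\Spec k$ is constant, and the claim follows.

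Thus the fiber of $U_k\to U$ over $u$ has dimension $d$. If $n>d$, no irreducible component of $U_k$ maps to $u$. By prime avoidance, some $f$ in the maximal ideal of $u$ vanishes on none of the components through $e$. Then $f$ is a non-zero-divisor on $U_k$ at $e$. Near $u$, the morphism $V(f)\to\stX$ is therefore flat and locally of finite presentation, with Cohen--Macaulay fibers of dimension $n-1$ \cite[11.3.8]{EGA}.
\end{proof}

\begin{proposition}\label{P:minimal}
Assume that the inertia of $\stX$ is proper, or of finite presentation and excisive. Then $\stX$ is covered by open substacks that have minimal presentations by affine schemes.
\end{proposition}
\begin{proof}
Every non-empty closed subset of $|\stX|$ contains the image of a closed point $u$ of a smooth affine chart, so it is enough to work near such a point. By Lemma~\ref{L:slicing}, we may assume that $U$ is affine and that the fibers of $U\to\stX$ have pure dimension $d=\dim G_u$. We must show that $\dim G_{u'}=d$ for $u'$ near $u$. We use the following observation, valid for any field $L$ over $\stX$:
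\begin{itemize}
\item[$(*)$] If some non-empty open subscheme of $U_L/G_L$ is proper, then $\dim G_L=d$.
\end{itemize}
Indeed, this subscheme has a monomorphism to an affine scheme, so it is finite.

\emph{Proper inertia.} The orbit of the tautological point of $U_u$ is open and proper. By Lemma~\ref{L:proper-piece}, it extends to an open and proper subspace over the henselization of $U$ at $u$. This subspace descends to an \'etale neighborhood of $u$, and we may assume that its fibers are non-empty. Now apply $(*)$ to the images of these fibers.

\emph{Excisive inertia of finite presentation.} The function $u'\mapsto\dim G_{u'}$ is constructible, so it is enough to treat generizations $u'$ of $u$. Choose a test ring $V$ over $U$ whose generic and closed points map to $u'$ and $u$.

We first show that $G_k/H_k$ is proper. Let $O$ be a test ring containing $k$, with fraction field $L$. Choose an extension of test rings $V\subseteq V_1$ with residue field $L$, and let $V_2\subseteq V_1$ be the preimage of $O$. Then $V_2$ is a test ring containing $V$. It has a prime with localization $V_1$ and quotient $O$, and $V\to O$ factors through $k$. Excision for $V_2$ and Lemma~\ref{L:HQ}(i) give
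\[
G_k(L)=G_k(O)\cdot H_k(L).
\]
So every $L$-point of $G_k/H_k$ extends to $O$, and $G_k/H_k$ is proper.

The $G_k$-orbits in $U_k$ are open, so the image of an orbit in $Q_k$ is an open and proper subspace. By Lemma~\ref{L:proper-piece}, it extends to an open and proper subspace of $Q$. This subspace is flat over $V$, so its generic fiber is non-empty. Since $Q_K=U_K/G_K$, we conclude by $(*)$.
\end{proof}

\begin{lemma}\label{L:quasi-section}
Let $\rho$ be a minimal presentation, let $S$ be a scheme over $\stX$, let $s\in S$, and let $E\subseteq U_s$ be open and non-empty. After replacing $(S,s)$ by an \'etale neighborhood, there is an $S$-morphism $T\to U_S$ such that
\begin{enumerate}
\item $T\to S$ is finite locally free of constant positive rank, and $T_s$ maps into $E$; and
\item $T_V\to Q$ is flat for every test ring $V$ over $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an \'etale morphism $P\to U_S$ with $P$ affine and a closed point $y\in P_s$ over $E$. Choose functions $f_1,\dots,f_d$ on $P$ that give a system of parameters of $P_s$ at $y$. After an \'etale localization of $S$, their zero scheme has an open and closed part $T$ that is finite over $S$, and such that $T_s$ is a single point lying over $y$ \cite[18.12.1]{EGA}.

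The morphisms $P\to S$ and $P_V\to Q$ are flat and locally of finite presentation, with Cohen--Macaulay fibers of pure dimension $d$. For the second, note that $U_V\to Q$ is an $H$-torsor. In both cases the $f_i$ cut out a zero-dimensional subscheme of each fiber at the points of $T$, so they form regular sequences there. Hence $T\to S$ and $T_V\to Q$ are flat \cite[11.3.8]{EGA}.
\end{proof}

\section{Blocks and fixed-point reflecting covers}\label{S:blocks}

Keel and Mori parameterize the finite open subspaces of the fibers of a presentation. We replace finiteness by properness modulo the inertia. In this section, $\rho\colon U\to\stX$ is a minimal presentation.

\begin{definition}
Let $S$ be a scheme over $\stX$. A \emph{block} over $S$ is an open subspace $Z\subseteq U_S$ such that
\begin{itemize}
\item[(B1)] $Z\to S$ is quasi-compact and surjective;
\item[(B2)] $Z$ is stable under $G_S$; and
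\item[(B3)] $Z(K)=G(K)\cdot Z(V)$ for every test ring $V$ over $S$.
\end{itemize}
We call $\rho$ a \emph{block presentation} if $U_S$ is itself a block for every $S$.
\end{definition}

These conditions are stable under base change. They are fppf-local on $S$, since points with values in test rings lift along fppf covers by Lemma~\ref{L:test}(i). Over an algebraically closed field, the blocks are the non-empty finite unions of orbits.

\begin{lemma}\label{L:blocks}
Let $Z$ and $Z'$ be blocks over $S$.
\begin{enumerate}
\item $Z$ is closed in $U_S$.
\item Every closed $G_S$-stable subset $F\subseteq Z$ has closed image in $S$.
\item The locus in $S$ where $Z=Z'$ is open and closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inclusion $Z\to U_S$ is quasi-compact, so we can use the valuative criterion. Let $z\in U_S(V)$ with $z_K\in Z(K)$. By (B3), some $z'\in Z(V)$ lies in the same $G(K)$-orbit. As $U$ is separated, $z$ and $z'$ have the same image in $U(V)$. By~\eqref{E:torsor}, they differ by an element of $G(V)$. So $z\in Z(V)$ by (B2).

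(ii) As $F$ is quasi-compact over $S$, it is enough to show that its image is stable under specialization. Let $V$ be a test ring over $S$ with $F_K\neq\emptyset$. By (B3), some $K$-point of $F$ extends to a $V$-point of $Z$. The closed point of the latter lies in $F$.

(iii) By (i), the $G_S$-stable subset $Z\setminus Z'$ is open and closed in $Z$. Its image in $S$ is open by flatness and closed by (ii). The same holds for $Z'\setminus Z$.
\end{proof}

\begin{proposition}\label{P:blocks-exist}
Assume that the inertia of $\stX$ is proper, or of finite presentation and excisive. Let $S$ be a scheme over $\stX$, let $s\in S$, and let $Z_0\subseteq U_s$ be a non-empty, quasi-compact and $G_s$-stable open subspace. Then $Z_0$ extends to a block over an \'etale neighborhood of $s$.
\end{proposition}
\begin{proof}
\emph{Proper inertia.} The space $Z_0$ is proper. By Lemma~\ref{L:proper-piece}, after an \'etale localization it extends to an open subspace $Z\subseteq U_S$ that is proper and surjective over $S$. The set of $(g,z)\in G_S\times_SZ$ with $gz\notin Z$ is closed. Its image in $S$ is thus closed, and it does not contain $s$. After removing this image, $Z$ is a block.

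\emph{Excisive inertia of finite presentation.} We may assume that $S$ is affine and that the connected components $E_1,\dots,E_r$ of $Z_0$ are geometrically connected. Choose $T_j\to U_S$ for $E_j$ as in Lemma~\ref{L:quasi-section}, and put $T=\coprod T_j$. Let $Z\subseteq|U_S|$ be the image of the action morphism $G_S\times_ST\to U_S$.

The set $Z$ is constructible by Chevalley's theorem and quasi-compact over $S$. By~\eqref{E:torsor}, it is the preimage of the image of the finite morphism $T\to U\times S$, so it is closed. It is $G_S$-stable and $Z_s=Z_0$. It satisfies (B3), since every $K$-point of $Z$ is a translate of a $K$-point of the finite $S$-scheme $T$. It remains to show that $Z$ is open after shrinking $S$.

Let $\partial Z$ be the intersection of $Z$ with the closure of its complement. The image of $\partial Z$ in $S$ is pro-constructible. So it is enough to show that this image contains no generization of $s$. Suppose that it does. As $Z$ is constructible, there are then a test ring $V_1$ and a point $z\in U_S(V_1)$ whose generic point is not in $Z$, and whose closed point is in $Z$ and lies over a generization of $s$. Let $\kappa$ be the residue field of $V_1$. Choose a valuation ring of $\kappa$ centered at $s$, and let $V\subseteq V_1$ be its preimage. Then $V$ is a test ring over $S$ whose closed point maps to $s$, and $V_1=V_\p$ for a prime $\p$.

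Write $z_\kappa=g\tau$ with $g\in G(\kappa)$ and $\tau\in T(\kappa)=T(V/\p)$. By excision, $g=g_1g_2$ with $g_1\in G(V_\p)$ and $g_2\in G(V/\p)$. The points
\[
g_1^{-1}z\in U_S(V_\p)\qquad\text{and}\qquad g_2\tau\in U_S(V/\p)
\]
agree over $\kappa$. By Lemma~\ref{L:test}(ii), they glue to a point $z'\in U_S(V)$. Its closed point lies in $Z$, hence in $(E_j)_k$ for some $j$.

As $Q_k$ has dimension zero, the connected space $(E_j)_k$ maps to a single point $q$ of $Q_k$, and $q$ is in the image of $(T_j)_V$. Since $(T_j)_V\to Q$ is flat, its image contains every generization of $q$. In particular, it contains the image of $z'_K$ in $Q_K=U_K/G_K$. Hence $z'_K\in Z$, and so $z_K\in Z$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:block-cover}
Assume that the inertia of $\stX$ is proper, or of finite presentation and excisive, and that $U$ is affine. Let $\stW$ be the stack of pairs consisting of a morphism $S\to\stX$ and a block over $S$. Then $\stW\to\stX$ is fpr-\'etale and surjective. The universal block $Z\to\stW$ is a block presentation, and every finite subset of the scheme $Z$ lies in an affine open subscheme.
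\end{theorem}
\begin{proof}
Let $S$ be a scheme over $\stX$. Then $\stW_S$ is a sheaf, and its diagonal over $S$ is an open and closed immersion by Lemma~\ref{L:blocks}(iii). So a block over an \'etale $S$-scheme $S'$ defines a representable \'etale morphism $S'\to\stW_S$.

These morphisms are jointly surjective. Indeed, a block over a geometric point above $s\in S$ is a finite union of connected components of the fiber. It is therefore defined over a finite separable extension of $k(s)$, and Proposition~\ref{P:blocks-exist} applies. Hence $\stW_S$ is an algebraic space, \'etale and separated over $S$. It is surjective over $S$ because every orbit is a block.

The stabilizer of a geometric point of $\stW$ is an open subgroup of the corresponding $G_k$. By (B2), it contains $G(k)$. So $\stW\to\stX$ is fixed-point reflecting, and the inertia of $\stW$ is the pull-back of that of $\stX$. It follows that $Z\to\stW$ is a block presentation. Finally, $Z$ is open in $U\times_\stX\stW$, hence \'etale and separated over $U$. It is thus a separated scheme whose quasi-compact open subschemes are quasi-affine, which gives the last claim.
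\end{proof}

\section{Norms and affine quotients}\label{S:affine}

Let $\rho\colon Z\to\stW$ be a block presentation. It is of finite presentation. The map $|Z|\to|\stW|$ has finite fibers, and it is closed by Lemma~\ref{L:blocks}(ii). Block presentations are preserved by restriction to open and closed substacks. They are also preserved by base change along a morphism of affine schemes $Y'\to Y$, if $\stW$ lies over $Y$.

Let $b\in\Gamma(Z,\sO)$ and let $w\colon\Spec k\to\stW$ be a geometric point. On each irreducible component $E$ of $Z_w$, the function $b$ takes a single value $b(E)\in k$. Let $m_E$ be the multiplicity of $E$, that is, the length of $Z_w$ at its generic point. We define a $\Q$-divisor of degree one on $\A^1_k$ by
\[
D_b(w)=\frac{\sum_Em_E\,[b(E)]}{\sum_Em_E}.
\]
If $\rho$ is finite of rank $N$, then $ND_b(w)$ is the divisor of the characteristic polynomial of $b$. The next result provides a substitute in general.

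\begin{proposition}\label{P:norm}
If $\stW$ is quasi-compact, there are an integer $N\geq1$ and a monic polynomial $\chi_b$ of degree $N$, with coefficients in $\Gamma(\stW_\red,\sO)$, such that $\dv\chi_b(w)=ND_b(w)$ for every geometric point $w$.
\end{proposition}
\begin{proof}
We may replace $\chi_b$ by a power, and on a reduced scheme such a polynomial is determined by $N$. By descent, it is thus enough to construct it \'etale-locally around each point $s$ of an affine scheme $S$ that is smooth over $\stW_\red$.

We may assume that the components $E_1,\dots,E_r$ of $Z_s$ are geometrically irreducible. Let $m_j$ be their geometric multiplicities and put $c_j=m_j/\sum_im_i$. Choose $T_j\to Z_S$ for $E_j$ as in Lemma~\ref{L:quasi-section}, of rank $r_j$. Let $\chi_j$ be the characteristic polynomial of $b$ on $T_j$ over $S$. Choose $N$ such that every $Nc_j/r_j$ is an integer, and put
\[
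\chi=\prod_j\chi_j^{Nc_j/r_j}.
\]
This is a monic polynomial of degree $N$.

We first show that $\dv\chi=ND_b$ at every generization of $s$. Let $V$ be a test ring over $S$ whose closed point maps to $s$. The space $Q=Z_V/H$ is quasi-finite, flat and separated over $V$. By (B3), all its $K$-points extend to $V$. Since $V$ is henselian, $Q$ is therefore finite. Write $Q=\coprod_\alpha Q_\alpha$ with $Q_\alpha$ local of rank $n_\alpha$, and put $n=\sum n_\alpha$. The function $b$ descends to $Q$. Let $\psi_\alpha$ be its characteristic polynomial on $Q_\alpha$.

For $L=k$ and $L=K$, the morphism $Z_L\to Q_L$ is an $H_L$-torsor. So the sum of the multiplicities of the components over a point $q\in Q_L$ is the length of $Q_L$ at $q$, times a constant independent of $q$. Write $j\mapsto\alpha$ if $(E_j)_k$ maps to $Q_\alpha$. The two cases give
\[
\sum_{j\mapsto\alpha}c_j=\frac{n_\alpha}{n}
\qquad\text{and}\qquad
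D_b(K)=\frac1n\sum_\alpha\dv(\psi_\alpha)_K.
\]
If $j\mapsto\alpha$, then $(T_j)_V\to Q_\alpha$ is finite and flat. As $Q_\alpha$ is local, it has constant rank $r_j/n_\alpha$, so $\chi_j=\psi_\alpha^{r_j/n_\alpha}$ over $V$. Therefore
\[
\dv\chi_K=N\sum_\alpha\Bigl(\sum_{j\mapsto\alpha}c_j\Bigr)\frac{\dv(\psi_\alpha)_K}{n_\alpha}=ND_b(K).
\]

Now consider the following condition on a point of $S$: the function $b$ is constant on each irreducible component of the geometric fiber of $Z_S$, and $\dv\chi=ND_b$. It involves only $b$, $\chi$ and the finitely presented morphism $Z_S\to S$, and it is constructible. To see this, we may assume by approximation that $S$ is noetherian, and it is enough to show that for integral $S$ the condition holds or fails on a dense open subset. After a dominant quasi-finite base change and shrinking, the geometric components of the generic fiber and their multiplicities spread out \cite[9.7.8, 9.8.6]{EGA}. On each component, $b$ is then either pulled back from $S$ or non-constant on every fiber, which gives the assertion.

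A constructible condition that holds at all generizations of $s$ holds in a neighborhood of $s$.
\end{proof}

\begin{corollary}\label{C:affine-cover}
Assume that the inertia of $\stX$ is proper, or of finite presentation and excisive. Then there is a jointly surjective family of fpr-\'etale morphisms $\stW_i\to\stX$ such that each $\stW_i$ has a block presentation by an affine scheme.
\end{corollary}
\begin{proof}
By Proposition~\ref{P:minimal} and Theorem~\ref{T:block-cover}, it is enough to find an open cover of this kind for the stack $\stW$ in that theorem. Let $w\in|\stW|$ and choose an affine open $Z'\subseteq Z$ containing the finite set $\rho^{-1}(w)$. As $\rho$ is closed, $w$ has an open neighborhood $\stW'$ with $\rho^{-1}(\stW')\subseteq Z'$. By prime avoidance, there is a $b\in\Gamma(Z',\sO)$ with $\rho^{-1}(w)\subseteq Z'_b\subseteq\rho^{-1}(\stW')$.

Apply Proposition~\ref{P:norm} to $b$ over the quasi-compact open substack $\rho(Z'_b)$. The constant term of $\chi_b$ is non-zero exactly at the points whose whole fiber lies in $Z'_b$. These points form an open neighborhood of $w$. Its preimage is the non-vanishing locus of a function on $(Z'_b)_\red$, so it is a principal open subscheme of $Z'_b$.
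\end{proof}

For the rest of this section, $Z=\Spec B$ is affine. We put $R=Z\times_\stW Z$, with projections $s$ and $t$, and
\[
C=\Gamma(\stW,\sO)=\ker\bigl(s^*-t^*\colon B\to\Gamma(R,\sO)\bigr).
\]
As $R$ is quasi-compact and quasi-separated, $C$ commutes with flat base change.

\begin{theorem}\label{T:affine}
The following are equivalent:
\begin{enumerate}
\item $\stW$ has a coarse moduli space;
\item $B$ is integral over $C$;
\item $B_\Q$ is integral over $C_\Q$.
\end{enumerate}
If they hold, then $\stW\to\Spec C$ is a valuative coarse moduli space. They do hold if $\stW_\Q$ is reduced.
\end{theorem}
\begin{proof}
(ii)$\implies$(i). Put $Y=\Spec C$. We first show that $j\colon R\to Z\times_YZ$ is surjective. For this, we may replace $C$ by a strict henselization and consider only the closed fiber. The residue fields of the closed fiber of $Z$ are purely inseparable over that of $C$. So a pair of points $z,z'$ of this fiber has a unique point of $Z\times_YZ$ above it, and it is enough to show that $\rho(z)=\rho(z')$.

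Suppose not. As $B$ is integral over a henselian local ring, there is an open and closed subset $F\subseteq Z$ that contains $z'$ and misses the finite set $\rho^{-1}(\rho(z))$. Then $\rho(F)$ is open and closed, and it contains $\rho(z')$ but not $\rho(z)$. This gives a non-trivial idempotent in the local ring $C$, a contradiction.

Next, let $(z,z')\in(Z\times_YZ)(V)$ for a test ring $V$, and regard $V$ as lying over $\stW$ through $z$. As $j$ is surjective and of finite type, some $K$-point of $Z_V$ maps to $z'_K$. By (B3), we can choose it so that it extends to $V$. The extension maps to $z'$, since $Z$ is separated. Thus $R(V)\to(Z\times_YZ)(V)$ is surjective. As $j$ is quasi-compact, it follows that $j$ is universally submersive.

Finally, $Z\to Y$ is integral and surjective, and $j$ is surjective. So $\stW\to Y$ is a universal homeomorphism. It is therefore a coarse moduli space. It is valuative by the previous paragraph, since objects of $\stW(V)$ lift to $Z(V)$.

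\emph{The reduced case.} Put $A=\Gamma(\stW_\red,\sO)\subseteq B_\red$. For $b\in B$, the element $\chi_b(b)$ vanishes at every point of $Z$. So $B_\red$ is integral over $A$. Hence (ii) holds if $\stW$ is reduced, and (iii) holds if $\stW_\Q$ is reduced. In general, $\stW_\red\to\Spec A$ is a coarse moduli space, and (ii) holds as soon as $A$ is integral over $C$.

(i)$\implies$(ii). Let $W$ be the coarse moduli space. The induced morphism $\Spec A\to W$ is a separated universal homeomorphism, hence integral \cite[Cor.~5.22]{Ryd10}. An algebraic space that receives an integral surjection from an affine scheme is affine \cite[Tag 07VT]{SP}. So $W=\Spec C$, and $A$ is integral over $C$.

(ii)$\implies$(iii) is clear.

(iii)$\implies$(ii). The schemes $\Spec C_\Q$ and $\Spec A_\Q$ are the coarse moduli spaces of $\stW_\Q$ and of its reduction. So $\Spec A_\Q\to\Spec C_\Q$ is a universal homeomorphism. By Lemma~\ref{L:mixed}, $A$ is integral over the subring of those $a\in A$ whose image in $A_\Q$ comes from some $c\in C_\Q$. It is enough to show that a power of such an $a$ comes from $C$.

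We use that $\binom Mi=\frac Mi\binom{M-1}{i-1}$ is divisible by $m$ for $1\leq i\leq e$ whenever $M$ is divisible by $m\cdot e!$. Lift $a$ to $\tilde a\in B$. In $B_\Q$ we have $c=\tilde a+\nu/m$, where $m\geq1$ and $\nu\in B$ is nilpotent. By the binomial theorem, if $M$ is sufficiently divisible, then $c^M$ is the image of an element $b\in B$ that equals $a^M$ in $B_\red$. The element $s^*b-t^*b$ vanishes at every point of $R$, and it vanishes on $R_\Q$. As $R$ is quasi-compact, it is nilpotent and torsion. By the binomial theorem again, $s^*b^{M'}=t^*b^{M'}$ for $M'$ sufficiently divisible. So $b^{M'}\in C$, and its image in $A$ is $a^{MM'}$.
\end{proof}

\begin{proposition}\label{P:proper-affine}
If $\stW$ has proper inertia, then $B$ is integral over $C$ and $\stW\to\Spec C$ is separated.
\end{proposition}
\begin{proof}
The morphism $\rho$ is separated and of finite presentation. Since $G(K)=G(V)$ for every test ring, (B3) shows that $\rho$ is proper. Hence $R\to Z$ is proper, and so is $R\to Z\times_{\Spec C}Z$. This says that $\stW\to\Spec C$ is separated.

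For the integrality, we may assume by Theorem~\ref{T:affine} that $\stW$ lies over $\Q$. Let $S$ be a strictly henselian local scheme over $\stW$, with residue field $k$. We claim that
\[
\Gamma(Z_S,\sO)\to\Gamma(Z_k,\sO)
\]
is surjective. The identity component $G_k^0$ is an abelian variety. The finite \'etale cover $Z_k/G_k^0\to Z_k/G_k$ is split, since its base is finite over the algebraically closed field $k$. So each connected component $E$ of $Z_k$ is a $G_k^0$-torsor over a connected component $F$ of $Z_k/G_k$, and $\Gamma(E,\sO)=\Gamma(F,\sO)$. The finite monomorphism $F\to Z\times\Spec k$ is a closed immersion. Thus the $k$-algebra $\Gamma(Z_k,\sO)$ is generated by idempotents and by the image of $B$. Both lift to $Z_S$, which proves the claim.

The complex $R\rho_*\sO_Z$ is perfect and commutes with base change. Represent it over $S$ by a complex of finite free modules in non-negative degrees whose differentials vanish over $k$. By the claim and Nakayama's lemma, the first differential is zero. It follows that $\rho_*\sO_Z$ is a finite locally free $\sO_\stW$-algebra. The characteristic polynomial of an element $b\in B$ on this algebra has coefficients in $C$ and annihilates $b$.
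\end{proof}

\section{Coarse moduli spaces of stacks}\label{S:cms}

We first glue the local quotients. Consider a family $\stW_i\to\stX$ as in Corollary~\ref{C:affine-cover}, with associated rings $C_i\subseteq B_i$. If $\stX$ lies over an algebraic space $S$, we can arrange that each $\stW_i$ lies over an affine \'etale $S$-scheme $\Spec\Lambda_i$, because $\stX\times_S\Spec\Lambda_i\to\stX$ is fpr-\'etale.

\begin{lemma}\label{L:glue}
Assume that every $\stW_i$ satisfies the conditions of Theorem~\ref{T:affine}. Then $\stX$ has a valuative coarse moduli space $X$, the schemes $\Spec C_i$ form an \'etale cover of $X$, and $\stW_i=\stX\times_X\Spec C_i$. If $S$ is locally noetherian and $\stX\to S$ is locally of finite type, then so is $X\to S$.
\end{lemma}
\begin{proof}
Apply (R2) to $\coprod\stW_i\to\stX$. Being valuative is \'etale-local on $X$, as test rings are strictly henselian. For the last statement, $B_i$ is of finite type over $\Lambda_i$ and integral over $C_i$. So $C_i$ is of finite type over $\Lambda_i$ by the Artin--Tate lemma.
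\end{proof}

\begin{theorem}\label{T:proper}
An algebraic stack $\stX$ has a coarse moduli space $\pi\colon\stX\to X$ with $\pi$ separated if and only if its inertia is proper. Assume that this is the case and that $\stX$ lies over an algebraic space $S$.
\begin{enumerate}
\item $X\to S$ is separated (resp.\ quasi-separated) if and only if $\stX\to S$ is.
\item If $S$ is locally noetherian and $\stX\to S$ is locally of finite type, then $X\to S$ is locally of finite type and $\pi$ is proper.
\end{enumerate}
\end{theorem}
\begin{proof}
The inertia is a pull-back of the diagonal of $\pi$, so it is proper if $\pi$ is separated. Conversely, assume that the inertia is proper. Then $\pi$ exists and is separated by Corollary~\ref{C:affine-cover}, Proposition~\ref{P:proper-affine} and Lemma~\ref{L:glue}. Part (i) holds for any separated topological quotient \cite[Prop.~2.12]{Ryd13}. In (ii), the first claim is part of Lemma~\ref{L:glue}, and $\pi$ is separated, universally closed and of finite type.
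\end{proof}

In the language of groupoids, every flat groupoid that is locally of finite presentation and has proper stabilizer thus has a uniform, strongly geometric and categorical quotient, cf.~\cite[Rmk.~6.9]{Ryd13}.

\begin{theorem}\label{T:general}
Let $\stX$ be an algebraic stack whose inertia is of finite presentation. Then $\stX$ has a valuative coarse moduli space if and only if its inertia is excisive and $\stX_\Q$ has a coarse moduli space. If $\stX_\Q$ is reduced or empty, then the first condition implies the second.
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition~\ref{P:necessity}(ii) and (R1). Assume that the inertia is excisive and choose $\stW_i$ as in Corollary~\ref{C:affine-cover}. If $\stX_\Q$ has a coarse moduli space, then so has $(\stW_i)_\Q$ by (R1). If $\stX_\Q$ is reduced, then so is $(\stW_i)_\Q$. In either case, Theorem~\ref{T:affine} applied to $(\stW_i)_\Q$ shows that $(B_i)_\Q$ is integral over $(C_i)_\Q$. We conclude by Lemma~\ref{L:glue}.
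\end{proof}

\begin{corollary}
Let $\stX$ have inertia of finite presentation and connected stabilizers, and assume that $\stX_\Q$ is reduced or empty. Then $\stX$ has a valuative coarse moduli space if and only if the dimension of the stabilizers is locally constant.
\end{corollary}
\begin{proof}
If the dimension is locally constant, then $H(k)=G(k)$ in Lemma~\ref{L:HQ}. So $G(V)\to G(k)$ is surjective for every test ring, and the inertia is excisive. The converse follows from Propositions~\ref{P:necessity}(ii) and~\ref{P:minimal}.
\end{proof}

It remains to treat nilpotents in characteristic zero. A point $x$ of a quasi-separated stack has a residual gerbe \cite[Thm.~B.2]{Ryd11}, whose ring of functions is the residue field $k(x)$. We say that $\stX$ has \emph{enough functions at $x$} if, for every $\lambda\in k(x)$, there are an fpr-\'etale morphism $\stX'\to\stX$, a point $x'$ above $x$, and a function $f\in\Gamma(\stX',\sO)$ with $f(x')=\lambda$.

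\begin{theorem}\label{T:criterion}
Let $\stX$ be a quasi-separated algebraic stack, locally of finite type over a locally noetherian algebraic space $S$. Then $\stX$ has a coarse moduli space if and only if its inertia is excisive and it has enough functions at every point of characteristic zero. The coarse moduli space is then locally of finite type over $S$. If $\stX_\Q$ is reduced or empty, then the first condition implies the second.
\end{theorem}
\begin{proof}
Let $X$ be a coarse moduli space. The inertia is excisive by Proposition~\ref{P:necessity}. Let $x$ be a point of characteristic zero. Choose an affine scheme $X'$, \'etale over $X$, with a point $y'$ above the image of $x$. Let $x'$ be the point of $\stX'=\stX\times_XX'$ above $y'$. The extension $k(x')/k(y')$ is purely inseparable, hence trivial. So every $\lambda\in k(x)$ lifts to a function on an open neighborhood of $y'$, and $\stX$ has enough functions at $x$.

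Conversely, assume the two conditions. The inertia is of finite presentation, so Corollary~\ref{C:affine-cover} applies. Let $\stW$ be one of the stacks $(\stW_i)_\Q$. It has a block presentation $Z=\Spec B$ with $B$ of finite type over a noetherian $\Q$-algebra $\Lambda$. By Lemma~\ref{L:glue}, it is enough to show that $B$ is integral over $\Gamma(\stW,\sO)$.

Let $\mathcal N\subseteq\sO_\stW$ be the nilradical, and let $\stW^{(n)}$ be the closed substack defined by $\mathcal N^n$. We show by induction that $\stW^{(n)}$ satisfies the conditions of Theorem~\ref{T:affine}. This suffices, since $\mathcal N$ is nilpotent. The case $n=1$ is the reduced case. Assume the statement for $n$. Then $A=\Gamma(\stW^{(n)},\sO)$ is of finite type over $\Lambda$, and $\Spec A$ is the coarse moduli space of $\stW^{(n)}$. Put $J=\mathcal N^n/\mathcal N^{n+1}$ and
\[
M=\operatorname{coker}\bigl(s^*-t^*\colon\Gamma(Z,J)\to\Gamma(R,J)\bigr).
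\]
For $a\in A$, choose a lift $\tilde a$ to the affine scheme $Z\times_\stW\stW^{(n+1)}$, and let $\delta(a)\in M$ be the class of $s^*\tilde a-t^*\tilde a$. As $J^2=0$, the map $\delta\colon A\to M$ is a $\Lambda$-derivation. Its kernel is the image of $\Gamma(\stW^{(n+1)},\sO)$. So it is enough to show that $A$ is integral over $\ker\delta$. We check the hypothesis of Lemma~\ref{L:derivation}.

Let $w$ be a geometric point of $\stW$, with images $\p\in\Spec A$ and $x\in|\stX|$. It determines a strict henselization $A_\p^\sh$. Let $\lambda\in k(x)$ and choose $\stX'$, $x'$ and $f$ as in the definition above. Then $\stW'=\stW^{(n+1)}\times_\stX\stX'$ is an fpr-\'etale neighborhood of $w$. By (R1), after shrinking, its restriction to $\stW^{(n)}$ is the pull-back of an \'etale neighborhood $\Spec A'$ of $\p$.

The construction of $\delta$, applied to $\stW'$, gives a derivation $A'\to M\otimes_AA'$ that extends $\delta$. It kills the element of $A'$ defined by $f$, and this element has value $\lambda$ at $w$. Thus the image of $\ker\delta_\p$ in the residue field of $A_\p^\sh$ contains $k(x)$. This residue field is algebraic over $k(x)$, since $\stW_i\to\stX$ is representable and \'etale. So Lemma~\ref{L:derivation} applies.

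The finiteness statement is part of Lemma~\ref{L:glue}. The last statement follows from Theorem~\ref{T:general} and the first paragraph.
\end{proof}

The first two examples show that these theorems go beyond the stacks that can be rigidified to stacks with finite inertia. The last two show that the hypotheses are needed. In the first three, $k$ is an algebraically closed field.

\begin{example}\label{E:no-rigidification}
Let $k$ have characteristic $p>0$ and let $E$ be a supersingular elliptic curve, so that $\alpha_p\subset E$. Over $S=\Spec k[x,y]$, let $\Gamma$ be the quotient of $\alpha_p^2\times E$ by $\alpha_p$, embedded by $a\mapsto(xa,ya,a)$. This is a flat and proper group. Let it act on $\A^1_S$ by translation through $(u,v,e)\mapsto yu-xv$. Then $\stX=[\A^1_S/\Gamma]$ is separated, and its stabilizer is $E$ away from $x=y=0$.

Suppose that the inertia has a flat closed subgroup with finite quotient, and let $N\subseteq\Gamma$ be its restriction to the zero section. Over the line through the origin with direction $(a,b)$, the group $N$ is the closure of its generic fiber $E$. This closure is $(\alpha_p\cdot(a,b)\times E)/\alpha_p$. Its fiber at the origin depends on the line, so $N$ does not exist.
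\end{example}

\begin{example}
Let $k$ have characteristic different from $2$ and let $U=\Spec k[t,x,y]/(xy)$. Let $\Gamma$ be the open subgroup of the constant group $\{\pm1\}^2$ over the $t$-line that is everything over $t\neq0$ and the diagonal $\Delta$ over $t=0$. It acts by changing the signs of $x$ and $y$. Put $\stX=[U/\Gamma]$.

Over a test ring, one of $x$ and $y$ vanishes, say $y$. An element of $G(\kappa)\cap\Delta$ extends over $V/\p$. If there is any other element, then $t\notin\p$, and it differs from one in $\Delta$ by $(1,-1)\in G(V_\p)$. So the inertia is excisive, and the reduced stack $\stX$ has a coarse moduli space.

However, the inertia has no flat subgroup with proper quotient. Such a subgroup would be open, hence trivial along the $t$-axis, and there the automorphism $(1,-1)$ does not specialize to $t=0$.
\end{example}

\begin{example}\label{E:nilpotents}
Let $k$ have characteristic zero and let $U=\Spec k[x,y,\epsilon]/(\epsilon^2)$. Let $\Gamma$ be the open subgroup of $\Z/2\Z$ over the $x$-line that is non-trivial exactly over $x\neq0$. Let it act by $y\mapsto y+\epsilon/x$ and $\epsilon\mapsto-\epsilon$. The Deligne--Mumford stack $\stX=[U/\Gamma]$ has excisive inertia, since $\stX_\red$ is a gerbe, and $U\to\stX$ is a block presentation.

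A function $f+\epsilon g$, with $f,g\in k[x,y]$, is invariant if and only if $\partial f/\partial y=2xg$. Then $f(0,y)$ is constant. So $y$ is not integral over the invariants, and $\stX$ has no coarse moduli space by Theorem~\ref{T:affine}. Thus, in characteristic zero, no condition on $\stX_\red$ alone can decide the question. An example of the same kind with stabilizer $\mathbb G_a$ is \cite[Ex.~4.2]{Iwa}.
\end{example}

\begin{example}
The inertia has to be quasi-compact. Let $n\in\Z$ act on $\A^1_\Q$ by multiplication by $2^n$. The stack $[\A^1_\Q/\Z]$ is reduced. Its inertia is a disjoint union of closed subschemes, hence excisive. If there were a coarse moduli space $X$, then $\A^1_\Q\times_X\A^1_\Q$ would be locally noetherian. But it would have infinitely many irreducible components through one point, namely the lines $y=2^nx$.
\end{example}

\appendix

\section{Test rings and henselian bases}

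\begin{lemma}\label{L:test}
Let $V$ be a test ring and let $Y$ be an algebraic space.
\begin{enumerate}
\item If $Y$ is flat and locally of finite type over $V$, then it is locally of finite presentation, and every $k$-point of the closed fiber extends to a section.
\item If $\p\subset V$ is a prime with residue field $\kappa$, then $Y(V)=Y(V/\p)\times_{Y(\kappa)}Y(V_\p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $Y$ is affine and that $V$ is not a field. Then $Y=\Spec V[x_1,\dots,x_n]/(f_1,\dots,f_r)$ by \cite[Tag 053E]{SP}. Let $a\in V^n$ lift the coordinates of the given point. By flatness, this point has a generization in the generic fiber. So the conditions $f_j(x)=0$ and $v(x_i-a_i)>0$ have a solution in some valued extension of $K$. By Robinson's theorem~\cite{Rob}, an algebraically closed field with a non-trivial valuation is existentially closed in every valued extension. Hence there is a solution in $K$.

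(ii) The affine case holds because $V=V/\p\times_\kappa V_\p$. In general, $V/\p$ and $V_\p$ are strictly henselian, so a compatible pair of points lifts to a compatible pair in an affine \'etale chart. This gives surjectivity. Injectivity follows by applying surjectivity to the equalizer of two $V$-points.
\end{proof}

\begin{lemma}\label{L:proper-piece}
Let $S$ be a henselian local scheme with closed point $s$, and let $Y$ be an algebraic space, separated and locally of finite type over $S$. Every open subspace $Y_0\subseteq Y_s$ that is proper over $k(s)$ is the closed fiber of an open subspace of $Y$ that is proper over $S$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is quasi-compact. By Nagata's theorem for algebraic spaces \cite[Thm.~1.2.1]{CLO}, $Y$ is open in a proper $S$-space $\overline Y$. Then $Y_0$ is open and closed in $\overline Y_s$. As $S$ is henselian, $Y_0$ is the closed fiber of an open and closed subspace $Y'\subseteq\overline Y$. The closed subset $Y'\setminus Y$ misses the closed fiber, so it is empty.
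\end{proof}

\section{Two criteria for integrality}

The first lemma is a variant of results of Witaszek~\cite{Wit} on extending universal homeomorphisms from characteristic zero.

\begin{lemma}\label{L:mixed}
Let $A$ be a ring and let $C_0\subseteq A_\Q$ be a $\Q$-subalgebra such that $\Spec A_\Q\to\Spec C_0$ is a universal homeomorphism. Then $A$ is integral over the preimage of $C_0$.
\end{lemma}
\begin{proof}
By \cite[Tag 0CND]{SP}, every element of $A_\Q$ lies in the last term of a finite chain of subrings $C_{i+1}=C_i[x_i]$ with $x_i^2,x_i^3\in C_i$. Let $D_i\subseteq A$ be the preimage of $C_i$. It is enough to show that every $a\in D_{i+1}$ is integral over $D_i$.

In $A_\Q$, write $a=c+y$ with $c\in C_i$ and $y\in C_ix_i$. Then $y^2C_{i+1}\subseteq C_i$. Choose $m\geq1$ such that $my$ is the image of some $y'\in A$. We have
\[
c^m=(a-y)^m\equiv a^m-ma^{m-1}y\pmod{y^2C_{i+1}}.
\]
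So $a^m-a^{m-1}y'\in D_i$. Also $(a^{m-1}y')^2\in D_i$. Hence $a^m$ is integral over $D_i$.
\end{proof}

A derivation $\delta\colon A\to M$ extends uniquely to every strict henselization $A_\p^\sh$. We denote the extension by $\delta_\p\colon A_\p^\sh\to M\otimes_AA_\p^\sh$.

\begin{lemma}\label{L:derivation}
Let $\Lambda$ be a noetherian $\Q$-algebra, let $A$ be a $\Lambda$-algebra of finite type, and let $\delta\colon A\to M$ be a $\Lambda$-derivation. Assume that, for every prime $\p$, the residue field of $A_\p^\sh$ is algebraic over the image of $\ker\delta_\p$. Then $A$ is integral over $\ker\delta$.
\end{lemma}
\begin{proof}
The hypothesis passes to quotients of $M$, and to submodules containing $\delta(A)$. In particular, we may assume that $M$ is finitely generated.

We begin with a d\'evissage. Let $M'\subseteq M$ be a submodule and suppose that $A$ is integral over the subring $A_1=\delta^{-1}(M')$. Then $A_1$ is of finite type over $\Lambda$ and $A$ is finite over $A_1$. The derivation $A\to M/M'$ is $A_1$-linear. So, for a strict henselization $A_1^\sh$ of $A_1$, the kernel of its extension to $A\otimes_{A_1}A_1^\sh$ is $A_1^\sh$. Derivations kill idempotents, so $A\otimes_{A_1}A_1^\sh$ is local, and it equals some $A_\p^\sh$. It follows that $\Spec A\to\Spec A_1$ is a homeomorphism and that $\ker\delta_\p\subseteq A_1^\sh$. Hence the restriction $\delta\colon A_1\to M'$ again satisfies the hypothesis. The lemma for $(A,M)$ thus follows from the lemma for $(A,M/M')$ and for $(A_1,M')$.

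We now use noetherian induction on the support of $M$, identifying the spectra of all these subrings. Choose a finite filtration of $M$ whose graded pieces are each killed by a prime in the support. By the d\'evissage, we may assume that $\p M=0$ for one such prime $\p$. We may also assume that $\delta(A)$ generates $M$.

Then $M'=\delta(\p)$ is a submodule. The induced derivation $A_\p^\sh\to(M/M')\otimes_AA_\p^\sh$ factors through the residue field. It vanishes on a subring over which this field of characteristic zero is algebraic, so it is zero. Hence $(M/M')_\p=0$, and $M/M'$ has smaller support. By induction, $A$ is integral over $\delta^{-1}(M')=\ker\delta+\p$. Since $\p^2\subseteq\ker\delta$, the result follows.
\end{proof}

\end{document}
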